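\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\VV}{\mathbb V}
\newcommand{\UU}{\mathbb U}
\newcommand{\h}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Htr}{H_{\mathrm{tr}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qed}{\ $\blacksquare$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf\large Subvarieties of non-projective hyperk\"ahler manifolds}

\sect{0. Introduction.}

Let $M$ be a compact simple hyperk\"ahler manifold with holomorphic
symplectic form $\Omega$. This paper is about the restriction of $\Omega$
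to the closed analytic subvarieties of $M$.

Verbitsky proved that if $M$ is generic in its deformation class, then
$\Omega$ is non-degenerate on the smooth part of every subvariety
([V1], Theorem 2.3). He later showed that these subvarieties are
trianalytic and have hyperk\"ahler normalizations ([V2], [V3]); see [SV]
for further restrictions on them. Generic means here that the integral
Hodge classes of all degrees are $SU(2)$-invariant. This fails as soon
as $M$ contains a curve.

We assume only that $M$ is not projective. We show that the rank of
$\Omega$ on any subvariety is then determined by the numerical dimension,
on that subvariety, of one fixed nef class (Theorem 2.1). For generic $M$
this class is K\"ahler, and one gets back the theorem of [V1]. No formula
of this kind holds on a projective $M$, so the range is the largest possible.

Most of the paper concerns the case farthest from the generic one,
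in which the non-projective manifold $M$ has a Lagrangian fibration
$\pi:M\to B$. All curves of such a manifold lie in the fibres
(see [COP] for this circle of questions). We prove the following about an
irreducible subvariety $Z$ of any dimension.

(i) The rank of $\Omega$ on $Z$ is exactly $2\dim\pi(Z)$, and the algebraic
dimension of $Z$ is at most $\dim Z-\dim\pi(Z)$ (Theorem 2.2).

(ii) The subvarieties which meet a smooth fibre can all be described.
Those with a given image $W$ are the preimages of algebraic subvarieties
under the quotient by one explicit family of abelian subvarieties $A_W$
(Theorem 2.3). In particular, over the smooth fibres they stay complex along
a whole degenerate twistor family. This takes the place of trianalyticity.

(iii) Outside one proper closed subset of $B$, the family $A_W$ comes from an
abelian subvariety of the geometric generic fibre (Theorem 2.4). If some
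smooth fibre is simple, it follows that every subvariety not contained in a
fixed proper analytic subset of $M$ either lies in a fibre or is the
preimage of a subvariety of $B$.

Statement (i) has no exceptions. We do not obtain a description as in (ii)
for the subvarieties lying over the discriminant of $\pi$.

\bigskip
\centerline{\sf Contents.}
\smallskip
{\sf 1. Hyperk\"ahler manifolds and Lagrangian fibrations.}

{\sf 2. Symplectic geometry of subvarieties.}

{\sf 3. The action of $\so(H^2)$ on the cohomology.}

{\sf 4. Quotients of a Lagrangian fibration.}

{\sf 5. The exceptional set.}
\medskip

Section 1 collects known facts. In Section 2 we state the theorems and
derive their corollaries. Theorems 2.1 and 2.2 are proved in Section 3,
Theorem 2.3 in Section 4, and Theorem 2.4 in Section 5. Section 3 adapts
Zarhin's computation of Hodge groups [Za]; non-polarized Hodge structures of
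K3 type are also studied in [BGS]. Section 5 rests on the Ax--Schanuel
theorem of [BCFN]. The idea of using such a theorem to confine atypical
intersections comes from work on the geometric Zilber--Pink conjecture,
for instance [BKU].

\sect{1. Hyperk\"ahler manifolds and Lagrangian fibrations.}

\st{Definition 1.1} ([Be]) A compact K\"ahler manifold $M$ is
{\bf simple hyperk\"ahler} if it is simply connected and $H^{2,0}(M)$ is
spanned by a holomorphic symplectic form $\Omega$.
\medskip

Throughout, $M$ is such a manifold, $\dim_\C M=2n$, and $\omega$ is a
K\"ahler form. We write $q$ for the Beauville--Bogomolov form on $H^2(M,\Q)$.
It has signature $(3,b_2-3)$ and is Lorentzian on $H^{1,1}(M,\R)$. The
{\bf positive cone} is the component of $\{q>0\}\subset H^{1,1}(M,\R)$
containing $\omega$. Put
\[ \NS=H^{1,1}(M)\cap H^2(M,\Q),\qquad \Htr=\NS^\perp\subset H^2(M,\Q). \]
Thus $\Htr$ is the smallest rational subspace whose complexification
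contains $\Omega$.

\st{Proposition 1.1} ([H1], [H2], [Bou]) The manifold $M$ is projective if and
only if $q$ takes a positive value on $\NS$. A class in the closure of the
positive cone is nef if it is non-negative on all rational curves. A class in
the positive cone is K\"ahler if it is positive on all rational curves.\qed

\st{Definition 1.2} (cf.\ [COP]) A non-projective $M$ is {\bf elliptic} if $q$
is negative definite on $\NS$, and {\bf parabolic} otherwise. In the parabolic
case $\NS\cap\Htr$ is a line. We denote by $\ell$ a generator of it lying in
the closure of the positive cone.
\medskip

A class orthogonal to $\NS$ has degree zero on every curve. Therefore $\ell$
is nef, and so is every class of the positive cone orthogonal to $\NS$.

\st{Definition 1.3:} Let $Z\subset M$ be an irreducible subvariety and
$\eta$ a nef class. The {\bf numerical dimension} $\nd(\eta,Z)$ is the
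largest $k$ such that $\eta^k\cdot[Z]\neq0$ in $H^*(M,\R)$.
\medskip

The class $\eta^k\cdot[Z]$ contains a closed positive current, so it is non-zero
exactly when $\int_Z\eta^k\wedge\omega^{\dim Z-k}>0$. In particular,
$\nd(\eta',Z)\geq\nd(\eta,Z)$ if $\eta'-\varepsilon\eta$ is nef for some
$\varepsilon>0$.

\st{Definition 1.4:} A {\bf Lagrangian fibration} is a surjective holomorphic
map $\pi:M\to B$ with connected fibres onto a normal projective variety,
whose general fibre is Lagrangian. We denote by $B^\circ$ the set of smooth
points of $B$ over which $\pi$ is a submersion, and put
$M^\circ=\pi^{-1}(B^\circ)$.
\medskip

A non-projective $M$ with a Lagrangian fibration is parabolic, and we take
for $\ell$ the pullback of a hyperplane class. The converse is a case of the
SYZ conjecture, of which proofs are given in the recent preprints [EM] and [O].
Our arguments do not use it.

The following facts are standard ([HM], [DM], [Fr]). The fibres $M_b$,
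$b\in B^\circ$, are abelian varieties without a chosen origin. The restriction
$H^2(M,\Q)\to H^2(M_b,\Q)$ has rank one, and we scale $\omega$ so that its
class on $M_b$ is integral. This gives a polarization $\psi$ of the variation
of Hodge structure $\VV=R^1\pi_*\Q$ on $B^\circ$. Let $(\mathcal V,\nabla)$ be
the associated flat bundle and $F\subset\mathcal V$ the bundle of holomorphic
1-forms on the fibres. Contracting $\Omega$ with a lift of a tangent vector
gives an isomorphism
\[ \theta:\ TB^\circ\longrightarrow F. \]
As a $\mathcal V$-valued 1-form, $\theta$ is closed.

Let $\Lie M_b$ be the space of holomorphic vector fields on $M_b$, with the
Hermitian product of the flat metric in the class of $\omega$. For
$v\in T_bB^\circ$ define $v^\sharp\in\Lie M_b$ by
\[ \langle u,v^\sharp\rangle=\theta(v)(u)\qquad\text{for all }u\in\Lie M_b. \]
For a tangent vector $x$ of $M^\circ$ we write $x^\sharp=(d\pi\,x)^\sharp$.
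The form $\kappa(v,\bar w)=\sqrt{-1}\,\langle w^\sharp,v^\sharp\rangle$ is the
{\bf special K\"ahler form} of $B^\circ$. It is a constant multiple of
$\pi_*(\Omega\wedge\bar\Omega\wedge\omega^{n-1})$.

\st{Proposition 1.2} ([V5], [BDV]) Let $\alpha$ be a closed $(1,1)$-form on
$B^\circ$ and $t\in\C$. The kernel of $\Omega+t\pi^*\alpha$ is the
antiholomorphic tangent bundle of a complex structure on $M^\circ$. For this
structure $\pi$ is a Lagrangian fibration with the same fibres. If $\alpha$
is the Fubini--Study form of a projective embedding of $B$, these
complex structures are defined on all of $M$.\qed

This is the {\bf degenerate twistor family} of $\alpha$. The data $\VV$, $F$
and $\theta$ do not depend on $t$.

\sect{2. Symplectic geometry of subvarieties.}

\st{Definition 2.1:} For an irreducible subvariety $Z\subset M$, we denote by
$\rk(Z)$ the rank of $\Omega|_{T_zZ}$ at a general point $z\in Z$, and by $a(Z)$
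the algebraic dimension of $Z$.

\st{Theorem 2.1:} Let $M$ be a non-projective simple hyperk\"ahler manifold
and $Z\subset M$ an irreducible subvariety.

(i) If $M$ is elliptic, then $\rk(Z)=\nd(\eta,Z)$ for every class $\eta$ of the
positive cone which is orthogonal to $\NS$.

(ii) If $M$ is parabolic, then $\rk(Z)=2\nd(\ell,Z)$.
\medskip

This theorem is proved in Section 3. On a projective $M$ every non-zero
nef class has positive degree on some curve, while $\Omega$ vanishes on curves.
So neither formula holds there, for any non-zero nef class.

\st{Corollary 2.1:} If $M$ is elliptic and contains no rational curves, then
$\Omega$ is non-degenerate at each smooth point of each subvariety of $M$.

\st{Proof:} By Proposition 1.1 the class $\eta$ is K\"ahler. Hence
$\rk(Z)=\dim Z$ for all $Z$, and all subvarieties have even dimension. One
concludes as in [V1]: the degeneracy locus of $\Omega$ on the smooth part of
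$Z$ is empty, since otherwise its closure would be a subvariety of odd
dimension.\qed

A manifold which is generic in the sense of [V1] has a K\"ahler class
orthogonal to $\NS$. It therefore satisfies the assumptions of Corollary 2.1.

For the rest of this section, {\it $M$ is non-projective and $\pi:M\to B$ is a
Lagrangian fibration.}

\st{Theorem 2.2:} Every irreducible subvariety $Z\subset M$ satisfies
\[ \rk(Z)=2\dim\pi(Z),\qquad \dim\pi(Z)\leq a(Z)\leq\dim Z-\dim\pi(Z). \]

This is also proved in Section 3.

Let $W\subset B$ be an irreducible subvariety meeting $B^\circ$. Denote by
$W^\circ$ the smooth part of $W\cap B^\circ$, and by $M_W$ the closure of
$\pi^{-1}(W^\circ)$. A rational subvariation $\UU$ of $\VV|_{W^\circ}$
determines abelian subvarieties $A_w$ of the translation groups of the fibres,
by the rule $H^1(M_w/A_w,\Q)=\UU_w^\perp$. We call $A=(A_w)$ a {\bf family of
abelian subvarieties}. For $v\in T_wB$, the conditions
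$\theta(v)\in\UU_w\otimes\C$ and $v^\sharp\in\Lie A_w$ are equivalent.

\st{Definition 2.2:} We denote by $A_W$ the smallest family of abelian
subvarieties over $W^\circ$ whose Lie algebras contain $v^\sharp$ for all
$v\in TW^\circ$. The corresponding subvariation is denoted by $\UU_W$.
\medskip

Being unique, the smallest family does not change when $W^\circ$ is replaced by
a finite \'etale cover of a Zariski open subset.

\st{Theorem 2.3:} Let $W\subset B$ be an irreducible subvariety meeting $B^\circ$.

(i) The quotient $\pi^{-1}(W^\circ)/A_W$ is Zariski open in a compact Moishezon
variety $Q_W$, and the quotient map is an algebraic reduction of $M_W$.

(ii) Every irreducible subvariety $Z\subset M$ with $\pi(Z)=W$ is invariant
under $A_W$ over $W^\circ$. Thus $Z\mapsto Z/A_W$ is a bijection from these
subvarieties to the irreducible subvarieties of $Q_W$ which dominate $W$.
\medskip

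This theorem is proved in Section 4.

\st{Corollary 2.2:} Let $Z\subset M$ be any subvariety and $Z^\circ$ the smooth
part of $Z\cap M^\circ$. Then $Z^\circ$ is a complex submanifold for every
complex structure in the degenerate twistor family of $\kappa$. At every point
of $Z^\circ$ the kernel of $\Omega|_{TZ^\circ}$ is tangent to the fibre of $\pi$.

\st{Proof:} We may assume $Z$ irreducible. By Theorem 2.3 (ii), the space $T_zZ$
is preserved by $x\mapsto x^\sharp$ for general $z$, hence for all
$z\in Z^\circ$. The kernel of $\Omega+t\pi^*\kappa$ consists of the vectors
$\bar x-\sqrt{-1}\,t\,x^\sharp$ with $x\in T^{1,0}M$. It therefore meets the
complexified tangent space of $Z^\circ$ in a subspace of half its dimension,
which is the first assertion. The second follows from
$\Omega(x,x^\sharp)=|x^\sharp|^2$.\qed

It remains to find $A_W$. If $\pi$ is isotrivial, the fibres become constant on
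a finite cover of $B^\circ$, and so does $A_W$. Otherwise the fibres can acquire
new abelian subvarieties along a dense collection of subvarieties $W$. The next
theorem says that, away from one proper closed subset, these never occur as $A_W$.

Choose a connected finite \'etale cover $S\to B^\circ$ on which the monodromy
group of $\VV$ has connected Zariski closure. Let $\VV=\bigoplus\VV_\alpha$
be the isotypic decomposition of this rational local system on $S$. The
summands are mutually orthogonal subvariations ([D2]). Let $A_\alpha$ be the
corresponding families of abelian subvarieties. Write $TS=\bigoplus T_\alpha$,
where $\theta(T_\alpha)$ is the part of $F$ belonging to $\VV_\alpha$.

\st{Theorem 2.4:} Suppose that $\pi$ is not isotrivial. There is a proper closed
algebraic subset $B_0\subset B$, containing $B\setminus B^\circ$, with the
following property. Let $W\not\subset B_0$ be an irreducible subvariety and $W'$
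a component of its preimage in $S$. Then, over $W'$, the family $A_W$ is the sum
of those $A_\alpha$ for which $TW'$ has non-zero projection to $T_\alpha$.
\medskip

This theorem is proved in Section 5.

\st{Corollary 2.3:} Suppose that some smooth fibre of $\pi$ is a simple abelian
variety. Then there is a proper closed algebraic subset $B_0\subset B$ such that
every irreducible subvariety $Z\not\subset\pi^{-1}(B_0)$ either lies in a fibre
or equals $M_{\pi(Z)}$. In particular, $Z$ is isotropic or coisotropic.

\st{Proof:} If $\pi$ is isotrivial, all smooth fibres are simple, and we take
$B_0=B\setminus B^\circ$. Otherwise there is only one index $\alpha$, and we take
$B_0$ from Theorem 2.4. In both cases $A_W$ is the whole translation group
when $W\not\subset B_0$ and $\dim W>0$. Apply Theorem 2.3 (ii).\qed

\st{Example 2.1:} Let $M$ be the Hilbert scheme of $n$ points on a non-projective
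elliptic K3 surface. Let $w$ of the points move freely, let $c$ of them move in
distinct smooth fibres, and fix the others in general position. The closure of
this set is a subvariety $Z$ with
\[ \dim Z=2w+c,\qquad \dim\pi(Z)=w,\qquad a(Z)=w+c. \]
So the upper bound of Theorem 2.2 is attained for every pair of dimensions with
$2\dim\pi(Z)\leq\dim Z\leq n+\dim\pi(Z)$. For $n\geq2$, $w=1$ and $c=0$ these
subvarieties sweep out a dense subset of $M$. Hence simplicity cannot be
dropped from Corollary 2.3.

\sect{3. The action of $\so(H^2)$ on the cohomology.}

\st{Theorem 3.1} ([V4], [LL]) The Lie algebra $\so(H^2(M,\Q),q)$ acts on the ring
$H^*(M,\Q)$ by degree-preserving derivations, extending its standard action on
$H^2$. The operator equal to $\sqrt{-1}\,(p-p')$ on each $H^{p,p'}(M)$ is the
action of an element of $\so(H^2(M,\R),q)$.\qed

We identify $\so(H^2)$ with $\Lambda^2H^2$ by
$(x\wedge y)(z)=q(y,z)x-q(x,z)y$. The element in Theorem 3.1 is then
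proportional to $h=\Omega\wedge\bar\Omega\in\Lambda^2H^2(M,\C)$. Let $\h$ be the
smallest rational Lie subalgebra with $h\in\h_\C$. It lies in $\Lambda^2\Htr$.
By minimality, $\h$ annihilates all rational Hodge classes, in particular the
classes $[Z]$. For the same reason, the rational $\h$-submodules of $H^k(M,\Q)$
are exactly its Hodge substructures.

\st{Lemma 3.1:} Let $M$ be elliptic. There is an orthogonal decomposition
$\Htr\otimes\C=V_1\oplus\dots\oplus V_m$, with $\Omega,\bar\Omega\in V_1$, whose
summands are defined over $\R$, are permuted transitively by $\mathrm{Aut}(\C)$,
and satisfy $\so(V_i)\subset\h_\C$. One of them, denoted $V_+$, meets the positive
cone.

\st{Proof:} A Hodge substructure of $\Htr$ either contains $\Omega$ after
complexification or lies in $\NS\cap\Htr=0$. So $\Htr$ is a simple $\h$-module, and
$\Htr\otimes\C$ is a sum of simple modules which are conjugate under
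$\mathrm{Aut}(\C)$. The class $\Omega$ spans an eigenspace of $h$. It therefore lies
in a simple summand $E$ of multiplicity one, and hence all summands have
multiplicity one. The form $q$ pairs $E$ with $\bar E$. Let $V_1=E+\bar E$, and let
$V_1,\dots,V_m$ be its distinct conjugates. They give an orthogonal decomposition,
and $V_i\subset H^{1,1}$ for $i>1$.

If some $V_i$ were not real, $V_i\oplus\bar V_i$ would have $\dim V_i\geq2$ positive
directions, which is impossible in $H^{1,1}$. So all $V_i$ are real. Either $V_1$ has
three positive directions, or it has two and another $V_i$ has one. Let $V_+$ be
$V_1$ in the first case and that $V_i$ in the second.

It remains to show that $\so(V_1)\subset\h_\C$. Let $\Pi$ be the span of
$\Omega,\bar\Omega$, and put
\[ K=\{x\in\Pi^\perp\ :\ \Omega\wedge x\in\h_\C\}. \]
The eigenspace decomposition of $\mathrm{ad}\,h$ is
$\h_\C=(\Omega\wedge K)\oplus\h_0\oplus(\bar\Omega\wedge\bar K)$, and $\h_0$ preserves
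$\Pi$, $K$ and $\bar K$. Thus $\Pi+K+\bar K$ is the submodule generated by $\Pi$, that
is, $V_1$. For $x,y\in K$, the bracket $[\Omega\wedge x,\bar\Omega\wedge\bar y]$ shows
that $x\wedge\bar y\in\h_0$. Applying this element to $x'\in K$ gives
$q(x,x')\,\bar y\in K$.

If $K$ is not isotropic, it follows that $K=\bar K=V_1\cap\Pi^\perp$. Then
$\Omega\wedge K$ and $\bar\Omega\wedge K$ generate $\so(V_1)$.

If $K$ is isotropic, then $E=\C\Omega+\bar K$ is isotropic. Hence $V_+$ is the sum of
two non-isomorphic isotropic simple submodules. Complex conjugation does not exchange
them, because $V_+$ has an odd number of positive directions. So both are real, and
$V_+\neq V_1$. Then $V_+$ is both split and Lorentzian, so $\dim V_1=\dim V_+=2$ and
$\so(V_1)=\C h$.\qed

\st{Lemma 3.2:} Let $M$ be parabolic, and put $\mathfrak u=\Htr\wedge\ell$.

(i) $\mathfrak u\subset\h$.

(ii) Let $\Phi:H^k(M,\Q)\to H'$ be a morphism to a polarizable Hodge structure.
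Then $\Phi\circ D=0$ for all $D\in\mathfrak u_\C$.

\st{Proof:} A proper Hodge substructure of $\Htr$ lies in $\NS\cap\Htr=\Q\ell$. So
$\Htr/\Q\ell$ is a simple $\h$-module, and the trivial submodule $\Q\ell$ has no
invariant complement in $\Htr$.

The space $\mathfrak u$ is the kernel of the action of $\Lambda^2\Htr$ on
$\Htr/\Q\ell$. As an $\h$-module it is isomorphic to $\Htr/\Q\ell$. If (i) fails, then
$\h\cap\mathfrak u=0$. In that case $\h$ has a faithful simple module, so it is
reductive. A non-zero central element would be invertible on $\Htr/\Q\ell$ and zero on
$\ell$, and its image would be an invariant complement to $\Q\ell$. So $\h$ is
semisimple, and Weyl's theorem provides such a complement. This contradiction
proves (i).

The quotient $H^k(M,\Q)/\ker\Phi$ is polarizable, so it is a direct sum of simple
$\h$-modules. The ideal $\mathfrak u$ consists of nilpotent elements of $\so(H^2)$,
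which act nilpotently on $H^k$. By Engel's theorem $\mathfrak u$ has non-zero
invariants in each simple summand. Hence it annihilates each summand.\qed

\st{Proof of Theorem 2.1:} Let $d=\dim Z$ and $\rk(Z)=2k$. Then
\begin{equation}\tag{3.1}
\Omega^{k+1}[Z]=\bar\Omega^{k+1}[Z]=0,\qquad
\int_Z(\Omega\wedge\bar\Omega)^k\wedge\omega^{d-2k}>0 .
\end{equation}

(i) By (3.1), $(\Omega+\bar\Omega)^j[Z]=0$ if and only if $j>2k$. The set
\[ C_{ij}=\{x\in V_i\ :\ x^j[Z]=0\} \]
is a closed cone, and it is $SO(V_i)$-invariant by Lemma 3.1. If it contains one
non-isotropic vector, it is all of $V_i$. Since $[Z]$ is rational, the condition
$C_{ij}=V_i$ does not depend on $i$. So it holds exactly for $j>2k$. This gives
$\nd(\eta,Z)=2k$ when $\eta\in V_+$ lies in the positive cone. The classes of the positive
cone orthogonal to $\NS$ are nef and form an open cone in their linear span. By the
remark after Definition 1.3, they all have the same numerical dimension on $Z$.

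(ii) The element $D=\bar\Omega\wedge\ell$ annihilates $[Z]$, by Lemma 3.2. We have
\begin{equation}\tag{3.2}
D\Omega=c_1\ell,\qquad D\omega=c_2\bar\Omega,\qquad D\bar\Omega=D\ell=0,
\qquad c_1c_2\neq0 .
\end{equation}
Applying $D^{k+1}$ to $\Omega^{k+1}[Z]=0$ gives $\ell^{k+1}[Z]=0$.

Suppose that also $\ell^k[Z]=0$. For $0<\varepsilon\leq1$ let $\omega_\varepsilon$ be the
Ricci-flat K\"ahler form in the class $\varepsilon^{-1}\ell+\varepsilon\omega$. For this
metric $\Omega$ is a constant multiple of the standard form $\omega_J+\sqrt{-1}\,\omega_K$.
The constant is bounded, because
$q(\omega_\varepsilon)=2q(\ell,\omega)+\varepsilon^2q(\omega)$, and with it the volume, is
bounded away from zero. So there is a $C$ independent of $\varepsilon$ such that
$C\omega_\varepsilon^{2k}-(\Omega\wedge\bar\Omega)^k$ is a positive form. Then
\[
\int_Z(\Omega\wedge\bar\Omega)^k\wedge\omega^{d-2k}\ \leq\
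C\sum_{j<k}\binom{2k}{j}\varepsilon^{2k-2j}\int_Z\ell^j\wedge\omega^{d-j}.
\]
The right side tends to zero with $\varepsilon$, contradicting (3.1).\qed

\st{Proof of Theorem 2.2:} We have $\nd(\ell,Z)=\dim\pi(Z)$, which gives the rank. The
inequality $a(Z)\geq\dim\pi(Z)$ holds because $B$ is projective.

Put $e=\dim Z-a(Z)$. Choose a K\"ahler resolution $f:Z'\to Z\subset M$ with a holomorphic
algebraic reduction $g:Z'\to R$, where $R$ is smooth and projective and $\pi f$ factors
through a morphism $R\to B$. Then $f^*\ell=g^*\ell_R$, where $\ell_R$ is the pullback of the
hyperplane class. Put $m_j=\Omega^j\bar\Omega^j\omega^{e-j}\ell^{e+1-j}$ for
$0\leq j\leq e$, and $m_{e+1}=0$. By (3.2),
\[
D\big(\Omega^{j+1}\bar\Omega^j\omega^{e-j}\ell^{e-j}\big)
=(j+1)c_1m_j+(e-j)c_2m_{j+1}.
\]
By descending induction on $j$, the class $m_0=\omega^e\ell^{e+1}$ lies in the image of $D$.
Lemma 3.2 (ii), applied to $g_*f^*$, gives
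\[ 0=g_*f^*m_0=(g_*f^*\omega^e)\cdot\ell_R^{\,e+1}. \]
The first factor is a positive number. So $\ell_R^{\,e+1}=0$, that is,
$\dim\pi(Z)\leq e$.\qed

\sect{4. Quotients of a Lagrangian fibration.}

In this section and the next, $M$ is non-projective and $\pi$ is a Lagrangian fibration.
Let $W\subset B$ be irreducible and meet $B^\circ$. Let $W'$ be a connected finite \'etale
cover of a Zariski open subset of $W^\circ$, and $\overline{W'}$ a smooth projective
compactification mapping to $B$. Let $A$ be any family of abelian subvarieties over $W'$,
of dimension $e$. We determine when the quotient by $A$ is algebraic.

\st{Lemma 4.1:} The manifold $(M\times_BW')/A$ is Zariski open in a compact variety of
Fujiki class $\mathcal C$ over $\overline{W'}$, and the quotient map extends
meromorphically.

\st{Proof:} An effective cycle in $M_w$ homologous to an $A_w$-orbit is contracted by
$M_w\to M_w/A_w$, so it is itself an orbit. Consider the cycles of
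$M\times_B\overline{W'}$ which lie in fibres over $\overline{W'}$. They form a closed
subspace of the cycle space of the K\"ahler manifold $M\times\overline{W'}$. By the first
remark, the $A$-orbits form a connected component of its part over $W'$. The closure of this
component is compact and of class $\mathcal C$ ([Fu]). Take its normalization. The
universal cycle is the graph of the quotient map.\qed

Passing to bimeromorphic models, we get compact K\"ahler manifolds and holomorphic maps
\[
M\stackrel{f}{\longleftarrow}\hat M\stackrel{g}{\longrightarrow}Q
\stackrel{p}{\longrightarrow}\overline{W'},
\]
where $g$ is a model of the quotient map. At a general point of $Q$ over $w$, we identify
$\ker dp$ with the orthogonal complement $(\Lie A_w)^\perp\subset\Lie M_w$. Put
$\mu=\int_{A_w}\omega^e>0$.

\st{Lemma 4.2:} Let $\beta$ be a closed real $(1,1)$-form on $M$ which is cohomologous to
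$\omega$ on the smooth fibres. Then $\tau_\beta=g_*f^*(\Omega\wedge\beta^e)$ is a holomorphic
2-form on $Q$. At a general point,
\[
\tau_\beta(x,u)=\mu\,\langle u,(dp\,x)^\sharp\rangle
\qquad\text{for } x\in TQ,\ u\in\ker dp .
\]

\st{Proof:} The current $\tau_\beta$ is closed and of type $(2,0)$, so it is a holomorphic
form. At a general point it is computed by integration over an $A_w$-orbit. Since $\Omega$
vanishes on $M_w$, the only non-zero terms are those in which the lift of $x$ is inserted
into $\Omega$. Thus, with $v=dp\,x$, the 1-form $\tau_\beta(x,\cdot)$ on $M_w/A_w$ is the
direct image of $\theta(v)\wedge\beta^e$. This direct image is holomorphic, so it depends only
on the class of $\beta|_{M_w}$. We may therefore replace $\beta$ by the flat K\"ahler form.
For $u$ orthogonal to $\Lie A_w$ the result is $\mu\,\theta(v)(u)$.\qed

\st{Proposition 4.1:} The manifold $Q$ is Moishezon if and only if $A\supset A_W$.

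\st{Proof:} Suppose that $Q$ is Moishezon. Then $H^2(Q,\Q)$ is polarizable. The element
$\Omega\wedge\ell\in\mathfrak u_\C$ maps $\omega^{e+1}$ to a non-zero multiple of
$\Omega\,\omega^e$. By Lemma 3.2 (ii) the class of $\tau_\omega$ vanishes, so
$\tau_\omega=0$. By Lemma 4.2, $v^\sharp\in\Lie A$ for all $v\in TW'$. This says that
$A\supset A_W$.

Conversely, let $A\supset A_W$, and put $r=n-e$. We may assume $r>0$. Choose a rational class
on $M$ which agrees with $\omega$ on the smooth fibres. Represent it by
$\beta+c\,\Omega+\bar c\,\bar\Omega$, with $\beta$ as in Lemma 4.2, and put
\[ b=g_*f^*(\beta+c\,\Omega+\bar c\,\bar\Omega)^{e+1}\in H^2(Q,\Q). \]
On a general fibre $Q_w$ of $p$, the class $b$ is the pullback of an ample class of
$M_w/A_w$.

A term containing $\bar\Omega$ contributes nothing to $b^{2,0}$, since $\bar\Omega$ would
have to be evaluated on two vectors tangent to an orbit. So $b^{2,0}=(e+1)c\,\tau_\beta$. By
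Lemma 4.2 this form is annihilated by $\ker dp$. Hence it equals $p^*\tau$ for a holomorphic
2-form $\tau$ on $\overline{W'}$. Let $\delta=\int_{Q_w}b^r>0$. By the projection formula, the
$(2,0)$-part of $p_*(b^{r+1})$ is $(r+1)\delta\,\tau$. So
\[ b-\frac{1}{(r+1)\delta}\,p^*p_*(b^{r+1}) \]
is a rational class of type $(1,1)$. A multiple of it is the Chern class of a line bundle
which is big on the general fibre of $p$. Since $\overline{W'}$ is projective, $Q$ is
Moishezon.\qed

\st{Proof of Theorem 2.3:} We start with the invariance in (ii). Embed $B$ in $\mathbb P^N$.
For general $z\in Z$, let $K_z$ be the tangent space at $z$ to the fibre of $Z\to W$, and
$K_z^\Omega\subset T_zM$ its symplectic orthogonal. The rule
\[ z\longmapsto d\pi(K_z^\Omega)\subset T_{\pi(z)}\mathbb P^N \]
defines a meromorphic map from $Z$ to a Grassmann bundle over $\mathbb P^N$, which is a
projective variety. The subspace $d\pi(K_z^\Omega)$ is the annihilator of $K_z$ under the
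pairing of $T_{\pi(z)}B$ with $\Lie M_{\pi(z)}$. So on each general fibre $Z\cap M_w$ this map
is the Gauss map. Resolve it, and let $Z'\to R$ be the first map in its Stein factorization.
The variety $R$ is projective and maps onto $W$.

The components of a general fibre of the Gauss map of a subvariety of an abelian variety are
translates of an abelian subvariety ([GH], (4.14)). Hence the general fibre of $Z'\to R$ maps
onto such a translate, contained in $Z$.

Through a general point of $R$ choose an irreducible subvariety which is generically finite
over $W$ and dominates it. Over a suitable Zariski open subset $W'$ of this subvariety, the
translates are orbits of a family $A$ of abelian subvarieties. They define a meromorphic
section of the corresponding map $p:Q\to\overline{W'}$. The base and the general fibres of
$p$ are projective. So two general points of $Q$ are joined by a chain of curves, lying in
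two fibres and in the section. A compact K\"ahler manifold with this property is Moishezon,
by Campana's theorem [C]. Proposition 4.1 gives $A\supset A_W$. Thus $Z$ contains the
$A_W$-orbits of a dense set of its points, and so it is invariant.

Now take $W'=W^\circ$ and $A=A_W$, and let $Q_W$ be the variety of Lemma 4.1. It is Moishezon
by Proposition 4.1. The quotient map is meromorphic on $M_W$, and over $W^\circ$ it is a
submersion with connected fibres. This gives the bijection in (ii).

Finally, every prime divisor of $M_W$ which dominates $W$ is $A_W$-invariant. Applying this to
level sets, we see that every meromorphic function on $M_W$ is constant on the general orbit.
Hence it comes from $Q_W$, and (i) follows.\qed

\sect{5. The exceptional set.}

In this section $\pi$ is not isotrivial. We work on the cover $S$ of $B^\circ$ chosen in
Section 2.

\st{Lemma 5.1:} The objects $\mathcal V$, $\nabla$, $F$, $\theta$ are algebraic, and $\nabla$
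has regular singularities.

\st{Proof:} Consider the degenerate twistor family of the Fubini--Study form. Its member $M_t$
has period $\Omega+t\ell$, and is K\"ahler for small $t$. Take a rational class $\beta$ close to
$\omega$, and put $t=-q(\beta,\Omega)/q(\beta,\ell)$. Then $t$ is small, $\beta$ has type $(1,1)$
on $M_t$, and $q(\beta)>0$. So $M_t$ is projective. The four objects are the same for $M$ and
$M_t$, and for a projective family the assertion is standard ([D1]).\qed

The Donagi--Markman cubic $\psi(\nabla_u\theta(v),\theta(w))$ is symmetric in $u,v,w$ ([DM]).
We denote it by $C(u,v,w)$. The differential of the period map sends $u$ to $C(u,\cdot,\cdot)$.
By Bakker's theorem [Ba], the period map of a non-isotrivial Lagrangian fibration is immersive
at a general point. Also, $C(u,v,w)=0$ when $v$ and $w$ lie in different summands $T_\alpha$. By
symmetry, $C$ is a direct sum of cubics on the $T_\alpha$.

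Fix a base point of $S$ and let $V$ be the fibre of $\mathcal V$ there. On the universal cover,
let $g_y:\mathcal V_y\to V$ be the parallel transport. Let $\xi$ be the $V$-valued function
vanishing at the base point and satisfying $d\xi=g\theta$. The affine maps
\[ \varphi_y:\mathcal V_y\to V,\qquad \varphi_y(v)=g_yv+\xi(y), \]
describe the parallel transport of the flat algebraic connection
\[ \nabla(v,\lambda)=(\nabla v+\lambda\theta,\ d\lambda) \]
on $\mathcal V\oplus\mathcal O$. This connection is an extension of regular connections, so it is
regular. Its monodromy acts on $V$ by affine transformations. Let $G$ be the Zariski closure of
this {\bf affine monodromy group}, and $G_0$ the linear part of $G$. The group $G_0$ is connected
by the choice of $S$, and semisimple by [D2].

\st{Lemma 5.2:} $G=V\rtimes G_0$.

\st{Proof:} By [D3], Proposition 1.13, the variation $\VV_\C$ is a sum of irreducible complex
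variations tensored with constant Hodge structures. None of the irreducible ones is concentrated
in a single Hodge type. Otherwise that summand, or its complex conjugate, would give a non-zero
flat subbundle of $F$. We would then have non-zero vectors $v$ with $C(\cdot,v,\cdot)=0$ at every
point, contradicting immersivity. Since $\VV_\C$ has only two Hodge types, each of the constant
factors has a single type. So every flat endomorphism of $\VV_\C$ has type $(0,0)$.

The translations in $G$ form a $G_0$-submodule $V'\subset V$. Let $\rho$ be a flat projector with
kernel $V'$. The semisimple group $G/V'$ has a fixed point in the affine space $V/V'$. This means
that the class of $\rho\theta$ in $H^1(S,\VV_\C)$ is zero.

Restrict to a smooth algebraic curve $j:\Gamma\hookrightarrow\bar\Gamma$ in $S$, with
$\bar\Gamma$ its completion. The form $\theta|_\Gamma$ is square integrable, because
$\int_\Gamma\kappa$ is proportional to the integral of $\Omega\wedge\bar\Omega\wedge\omega^{n-1}$
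over a compact subvariety of $M$. The projector $\rho$ has constant Hodge norm. So
$\rho\theta|_\Gamma$ is a square integrable holomorphic $F$-valued form. By Zucker's theorem [Zu],
such forms inject into $H^1(\bar\Gamma,j_*\VV_\C)\subset H^1(\Gamma,\VV_\C)$. Thus $\rho\theta$
vanishes on every curve, and $\rho(F)=0$. The image of $\rho$ is then a subvariation of type
$(0,1)$, so it is zero.\qed

Let $k_0\subset\C$ be a countable algebraically closed field over which $S$ and the data of
Lemma 5.1 are defined. Call $s\in S$ {\bf generic} if it lies on no proper subvariety defined over
$k_0$. The period map is immersive at such a point.

For a connected normal subgroup $N\subset G_0$ defined over $\Q$, write $V=V^N\oplus V_N$, where
$V^N$ is the space of invariants and $V_N$ its invariant complement. Both are sums of fibres
$V_\alpha$ of the local systems $\VV_\alpha\otimes\C$. Write $TS=T^N\oplus T_N$ accordingly.

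\st{Lemma 5.3:} Let $Y\subset S$ be an irreducible algebraic subvariety through a generic point,
and $\tilde Y$ a resolution of $Y$. Let $H$ be the identity component of the Zariski closure of the
affine monodromy group of $\tilde Y$, and $N$ its linear part. Then $N$ is normal in $G_0$, the
variety $Y$ is tangent to $T_N$, and $H=V_N\rtimes N$.

\st{Proof:} Spread $\tilde Y\to S$ out over $k_0$. We obtain a smooth irreducible variety
$\mathcal Y$ with a map to $S$, and a morphism from $\mathcal Y$ to another variety which is a
topological fibration with $\tilde Y$ as a fibre. The map $\mathcal Y\to S$ is dominant, because
$Y$ contains a generic point. So the image of $\pi_1(\mathcal Y)$ has finite index in $\pi_1(S)$,
and it normalizes the image of $\pi_1(\tilde Y)$. As $G$ is connected, $H$ is normal in $G$. Thus $N$
is normal in $G_0$. It is defined over $\Q$, since $\VV$ is rational.

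On a finite cover of $\tilde Y$, the variation with fibre $V^N$ has trivial monodromy. By the theorem
of the fixed part it is constant ([D2]). So for $u$ tangent to $Y$, the form $C(u,\cdot,\cdot)$
vanishes on $T^N$. Since $C$ is a direct sum, the component of $u$ in $T^N$ is killed by the
differential of the period map. This differential is injective on a dense open subset of $Y$, so the
component is zero.

It follows that $\xi$ takes values in $V_N$ along $\tilde Y$, if the base point is taken on $Y$. Hence
$H\subset V_N\rtimes N$. By Lemma 5.2 and normality, $H$ contains its commutators with all
translations. These generate $V_N$.\qed

We shall use the following case of the Ax--Schanuel theorem.

\st{Theorem 5.1} ([BCFN], Theorem A) Let $H$ be a connected linear algebraic group with perfect Lie
algebra. Let $P\to Y$ be a principal $H$-bundle over a smooth irreducible variety, with a flat
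algebraic connection whose leaves are Zariski dense. Let $\Sigma\subset P$ be an irreducible algebraic
subvariety, and $\mathcal W$ an irreducible analytic germ contained in $\Sigma$ and in a leaf. If the
projection of $\mathcal W$ is Zariski dense in $Y$, then
\[ \dim\Sigma\geq\dim\mathcal W+\dim H.\qquad\blacksquare \]

The hypothesis in [BCFN] is that $H$ be sparse: no proper Lie subalgebra has the whole Lie algebra as
its algebraic hull. A perfect Lie algebra has this property, because a subalgebra and its algebraic
hull have the same derived algebra.

\st{Proof of Theorem 2.4:} By definition, $\UU_W$ is contained in the sum of those $\VV_\alpha$ for
which $TW'$ has non-zero projection to $T_\alpha$. Suppose that the subvarieties $W$ for which this
inclusion is strict have Zariski dense union. We first produce a formal arc with similar properties
through a generic point, and then show that it contradicts Theorem 5.1.

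\smallskip
{\it Step 1: an arc through a generic point.} For an index $\alpha$ and an integer $k$, consider triples
$(s,U,\gamma)$. Here $s\in S$, the complex subspace $U\subset\mathcal V_s$ has dimension $2k$, and
$\gamma(t)$ is a formal arc in $S$ with $\gamma(0)=s$. Let $U(t)$ be the parallel transport of $U$ along
$\gamma$. We impose three conditions.

(a) The vector $\gamma'(0)$ has non-zero projection to $T_\alpha$.

(b) Identically in $t$, we have $\theta(\gamma'(t))\in U(t)$ and $\dim(U(t)\cap F)\geq k$.

(c) At $s$, we have $\dim(U\cap F)=k$ and $V_\alpha\not\subset U+F$.

For each $W$ as above, there is an $\alpha$ such that $TW'$ projects non-trivially to $T_\alpha$ and
$\VV_\alpha\not\subset\UU_W$. Take a general point $s\in W'$ and a general arc of $W'$ at $s$, and let $U$
be the complexified fibre of $\UU_W$. This triple satisfies (a), (b) and (c). For the last part of (c),
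note that the image of $V_\alpha$ in the weight one Hodge structure $\mathcal V_s/U$ is non-zero and
rational, so it is not contained in the $(1,0)$-part. There are finitely many pairs $(\alpha,k)$. Hence
for one of them such triples exist over a Zariski dense set of points $s$.

By Lemma 5.1, conditions (a)--(c) are countably many constructible conditions, each involving $s$, $U$
and a finite jet of $\gamma$. Genericity of $s$ adds countably many more. Any finite number of all these
conditions can be satisfied. Since $\C$ is uncountable, a countable inverse system of non-empty
constructible sets has non-empty limit. So there is a triple satisfying (a)--(c) with $s$ generic. Its
subspace $U$ need not be rational.

\smallskip
{\it Step 2: the principal bundle.} Take $s$ as the base point. Let $Y$ be the Zariski closure of $\gamma$,
and let $H=V_N\rtimes N$ be given by Lemma 5.3. Since $Y$ is tangent to $T_N$, condition (a) gives
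$V_\alpha\subset V_N$. The Lie algebra of $H$ is perfect, because $N$ is semisimple and has no invariants
in $V_N$.

Replace $Y$ by a finite \'etale cover of a resolution, so that the Zariski closure of its affine monodromy
group is $H$. The arc lifts to this variety and is still Zariski dense. Let $P$ be the Zariski closure of
the leaf $y\mapsto\varphi_y$ in the bundle of affine isomorphisms $\mathcal V_y\to V$. As the connection is
regular, its differential Galois group is the Zariski closure of its monodromy. So $P$ is a principal
$H$-bundle with dense leaves. We write its points as triples $(y,g,\xi)$, with $\xi\in V_N$. Put
\[
\Sigma_1=\{(y,g,\xi)\in P:\ \dim(gF_y\cap U)\geq k\},\qquad
\Sigma_2=\Sigma_1\cap\{\xi\in U\}.
\]
Let $L$ be the germ of the leaf at the point over $\gamma(0)$. By (b), the lift of $\gamma$ to $L$ lies in
$\Sigma_2$. It therefore lies in an irreducible component $\mathcal W_2$ of the germ $L\cap\Sigma_2$, and the
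projection of $\mathcal W_2$ is Zariski dense in $Y$. Choose a component $\mathcal W_1$ of $L\cap\Sigma_1$
containing $\mathcal W_2$, and a component $\Sigma_1'$ of $\Sigma_1$ containing $\mathcal W_1$.

\smallskip
{\it Step 3: the dimension count.} The leaf has codimension $\dim H$ in $P$, so
\[ \dim\mathcal W_1\geq\dim\Sigma_1'-\dim H. \]
Put $r=\dim\,(V_N+U)/U$. The variety $\Sigma_1'$ is invariant under the translations by $V_N$. Therefore
$\Sigma_2'=\Sigma_1'\cap\{\xi\in U\}$ is irreducible, and
\[ \dim\Sigma_2'=\dim\Sigma_1'-r. \]

On the leaf, the same $r$ equations are dependent. Indeed, by (c) and semicontinuity, the space $gF_y+U$
has constant dimension on the germ $\mathcal W_1$. It does not contain $V_N$ at the base point, so it does
not contain $V_N$ anywhere on $\mathcal W_1$. The differential $d\xi=g\theta$ takes values in $gF_y$. Hence
the map
\[ \xi \bmod U:\ \mathcal W_1\longrightarrow(V_N+U)/U \]
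has rank at most $r-1$. Since $\mathcal W_2$ is a component of its zero fibre,
\[ \dim\mathcal W_2\ \geq\ \dim\mathcal W_1-r+1\ \geq\ \dim\Sigma_2'-\dim H+1 . \]
This contradicts Theorem 5.1, applied to $\mathcal W_2\subset\Sigma_2'$.

So the subvarieties $W$ with strict inclusion lie in a proper closed subset of $B$. Its union with
$B\setminus B^\circ$ is the required $B_0$.\qed

\bigskip
\centerline{\bf References.}
\medskip
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[Ba] Bakker, B. A short proof of a conjecture of Matsushita. // arXiv:2209.00604.

[BCFN] Bl\'azquez-Sanz, D., Casale, G., Freitag, J., Nagloo, J. A differential approach to
Ax--Schanuel, I. // arXiv:2102.03384.

[BDV] Bogomolov, F., D\'eev, R., Verbitsky, M. Sections of Lagrangian fibrations on holomorphically
symplectic manifolds and degenerate twistorial deformations. // Adv. Math. 405 (2022).

[Be] Beauville, A. Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle. //
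J. Diff. Geom. 18 (1983).

[BGS] Bayer-Fluckiger, E., van Geemen, B., Sch\"utt, M. Non-projective K3 surfaces with real or Salem
multiplication. // arXiv:2511.19970.

[BKU] Baldi, G., Klingler, B., Ullmo, E. On the distribution of the Hodge locus. // Invent. Math. 235 (2024).

[Bou] Boucksom, S. Le c\^one k\"ahl\'erien d'une vari\'et\'e hyperk\"ahl\'erienne. // C. R. Acad. Sci.
Paris 333 (2001).

[C] Campana, F. Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact. //
Invent. Math. 63 (1981).

[COP] Campana, F., Oguiso, K., Peternell, T. Non-algebraic hyperk\"ahler manifolds. // J. Diff. Geom. 85 (2010).

[D1] Deligne, P. \'Equations diff\'erentielles \`a points singuliers r\'eguliers. // Lecture Notes in
Math. 163 (1970).

[D2] Deligne, P. Th\'eorie de Hodge II. // Publ. Math. IH\'ES 40 (1971).

[D3] Deligne, P. Un th\'eor\`eme de finitude pour la monodromie. // Discrete groups in geometry and
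analysis, Progr. Math. 67 (1987).

[DM] Donagi, R., Markman, E. Spectral covers, algebraically completely integrable Hamiltonian systems, and
moduli of bundles. // Lecture Notes in Math. 1620 (1996).

[EM] Engel, P., Mauri, M. Hyperk\"ahler SYZ conjecture. // arXiv:2610.12277.

[Fr] Freed, D. Special K\"ahler manifolds. // Comm. Math. Phys. 203 (1999).

[Fu] Fujiki, A. Closedness of the Douady spaces of compact K\"ahler spaces. // Publ. RIMS 14 (1978);
On the Douady space of a compact complex space in the category $\mathcal C$. // Nagoya Math. J. 85 (1982).

[GH] Griffiths, P., Harris, J. Algebraic geometry and local differential geometry. // Ann. Sci. \'ENS 12 (1979).

[H1] Huybrechts, D. Compact hyperk\"ahler manifolds: basic results. // Invent. Math. 135 (1999); erratum,
152 (2003).

[H2] Huybrechts, D. The K\"ahler cone of a compact hyperk\"ahler manifold. // Math. Ann. 326 (2003).

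[HM] Huybrechts, D., Mauri, M. Lagrangian fibrations. // Milan J. Math. 90 (2022).

[LL] Looijenga, E., Lunts, V. A Lie algebra attached to a projective variety. // Invent. Math. 129 (1997).

[O] OpenAI. The strong hyperk\"ahler SYZ conjecture. // Preprint, github.com/openai/math (2026).

[SV] Soldatenkov, A., Verbitsky, M. $k$-symplectic structures and absolutely trianalytic subvarieties in
hyperk\"ahler manifolds. // J. Geom. Phys. 92 (2015).

[V1] Verbitsky, M. Hyperk\"ahler embeddings and holomorphic symplectic geometry I. // Preprint, alg-geom (1993).

[V2] Verbitsky, M. Hyperk\"ahler embeddings and holomorphic symplectic geometry II. // alg-geom/9403006.

[V3] Verbitsky, M. Desingularization of singular hyperk\"ahler varieties II. // alg-geom/9612013.

[V4] Verbitsky, M. Cohomology of compact hyperk\"ahler manifolds and its applications. // Geom. Funct.
Anal. 6 (1996).

[V5] Verbitsky, M. Degenerate twistor spaces for hyperk\"ahler manifolds. // J. Geom. Phys. 91 (2015).

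[Za] Zarhin, Yu. Hodge groups of K3 surfaces. // J. Reine Angew. Math. 341 (1983).

[Zu] Zucker, S. Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric. //
Ann. of Math. 109 (1979).
\par}

\end{document}
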